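\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hol}{\mathrm{Hol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the reachable space for parabolic equations in a ball:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

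\begin{document}

\maketitle

\begin{abstract}
Consider the heat equation with holomorphic lower order terms in the unit ball of $\R^d$, with a Dirichlet control on the whole sphere. Ervedoza and Tendani-Soler proved that its reachable states are holomorphic in $\{|\Re z|+|\Im z|<1\}$ and that, conversely, a function is reachable if it is holomorphic in $\{|\Re z|+\alpha|\Im z|<1\}$ for some $\alpha<1$ and continuous up to the boundary. We give a short, self-contained proof of this theorem, including the $L^\infty$ bound on the control, and of its semilinear version. The central estimate is obtained in all dimensions at once by writing the heat convolution in polar coordinates with a complex pole. No semigroup theory and no controllability result in spaces of holomorphic functions is needed.
\end{abstract}

\noindent\textbf{Keywords:} Heat equation, Boundary control, Reachable states, Holomorphic extension.
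\smallskip

\noindent\textbf{MSC 2020:} 35K05, 35K58, 93B03.
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a simpler proof of the description, due to Ervedoza and Tendani-Soler \cite{ETS}, of the states that a heat equation with lower order terms can reach in a ball.

\subsection{Main results}

Let $d\geq1$ and $T>0$. We write $B_r$ for the open ball of $\R^d$ with center $0$ and radius $r$, and put $\Omega:=B_1$ and $Q:=(0,T)\times\Omega$. Functions are complex valued, $z\cdot z':=\sum_j z_jz'_j$, and $Jy:=(y,\nabla y)$. For $\alpha>0$, let
$$
\Omega_\alpha:=\{a+\ii b \mid a,b\in\R^d,\ |a|+\alpha|b|<1\},
$$
and let $H^\infty(\Omega_\alpha)$ be the space of bounded holomorphic functions on this convex set. A function of $\Hol(\Omega_\alpha)$ is determined by its restriction to $\Omega$, and we identify the two.

\paragraph{The linear equation.}
The first control system is
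\begin{equation}\label{Linear}
\left\{
\begin{array}{ll}
Py:=\partial_ty-\Delta y+qy+W\cdot\nabla y=0 & \text{ in } Q,\\
y=u & \text{ on } (0,T)\times\partial\Omega,\\
y(0)=y_0 & \text{ in } \Omega.
\end{array}
\right.
\end{equation}
Its reachable set $\mathscr R_{lin}(y_0,T)$ consists of the states $y(T)$ obtained as $u$ ranges over $L^2((0,T)\times\partial\Omega)$.

\begin{theorem}\label{Thm-Linear}
Let $\alpha_0\in(0,1)$, and let $(q,W):(0,T)\times\Omega_{\alpha_0}\to\C^{1+d}$ be bounded, measurable, and holomorphic in the space variable. Then, for every $y_0\in L^2(\Omega)$,
\begin{equation}\label{Inclusions}
\bigcup_{\alpha\in(0,1)}H^\infty(\Omega_\alpha)\subset\mathscr R_{lin}(y_0,T)\subset\Hol(\Omega_1).
\end{equation}
Moreover, for each $\alpha\in(0,1)$ there is a constant $C_\alpha(T)$ such that every $y_1\in H^\infty(\Omega_\alpha)$ is reached from $y_0=0$ with a control satisfying
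\begin{equation}\label{Cost}
\|u\|_{L^\infty((0,T)\times\partial\Omega)}\leq C_\alpha(T)\|y_1\|_{L^\infty(\Omega_\alpha)}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{ETS}, where $q(t)$, $W(t)$ and $y_1$ are also required to be continuous up to the boundary of their complex domains.

\begin{remark}\label{Rk-Solutions}
As usual, \eqref{Linear} is solved by transposition. The first order term causes no difficulty: Cauchy's estimates give $|\nabla W(t,x)|\leq C/(1-|x|)$, so that $\varphi\mapsto\operatorname{div}(W\varphi)$ is bounded from $H^1_0(\Omega)$ to $L^2(\Omega)$ by Hardy's inequality. We use only the following standard facts. The solution lies in $L^2(Q)\cap\mathcal C([0,T];H^{-1}(\Omega))$ and satisfies $Py=0$ in the sense of distributions. If $u=0$, it lies in the energy space
$$
\mathcal E_T:=L^2(0,T;H^1(\Omega))\cap\mathcal C([0,T];L^2(\Omega)).
$$
Finally, any $y\in\mathcal E_T$ with $Py=0$ is the solution associated with its own initial value and boundary trace.
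\end{remark}

\paragraph{The semilinear equation.}
The second control system is
\begin{equation}\label{Semilinear}
\left\{
\begin{array}{ll}
\partial_ty-\Delta y+g(t,x,Jy)=0 & \text{ in } Q,\\
y=u & \text{ on } (0,T)\times\partial\Omega,\\
y(0)=y_0 & \text{ in } \Omega.
\end{array}
\right.
\end{equation}

\begin{theorem}\label{Thm-Semilinear}
Let $\alpha_0\in(0,1)$ and $\varepsilon>0$. Let $g(t,z,\xi)$ be bounded and measurable on $(0,T)\times\Omega_{\alpha_0}\times\{\xi\in\C^{1+d}\mid|\xi|<2\varepsilon\}$, holomorphic in $(z,\xi)$, with $g(t,z,0)=0$. There are $\delta_0>0$ and, for each $\alpha\in(0,1)$, constants $\delta_\alpha,C_\alpha>0$ with the following property. If $y_0\in W^{1,\infty}(\Omega)$ and $y_1\in\Hol(\Omega_\alpha)$ satisfy
$$
\|y_0\|_{W^{1,\infty}(\Omega)}\leq\delta_0,\qquad\|y_1\|_{W^{1,\infty}(\Omega_\alpha)}\leq\delta_\alpha,
$$
then, for some control $u$, system \eqref{Semilinear} has a solution $y\in\mathcal E_T$ with $|Jy|\leq\varepsilon$, $y(T)=y_1$ in $\Omega$, and
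\begin{equation}\label{Cost-Semilinear}
\|u\|_{L^\infty((0,T)\times\partial\Omega)}\leq\|y\|_{L^\infty(Q)}\leq C_\alpha\big(\|y_0\|_{W^{1,\infty}(\Omega)}+\|y_1\|_{L^\infty(\Omega_\alpha)}\big).
\end{equation}
\end{theorem}

Such a solution is determined by $(y_0,u)$, by the energy estimate. Theorem \ref{Thm-Semilinear} contains \cite[Theorem 1.2]{ETS}, whose hypotheses on $g$ imply ours after halving $\varepsilon$. In both theorems we take Borel representatives of the coefficients, defined for all $t\in[0,T]$.

\subsection{Earlier work and comparison with the existing proof}

\paragraph{The case $d=1$.}
For $q=0$ and $W=0$, the problem goes back to \cite{FR}. The role of the square $\Omega_1$ was brought out in \cite{MRR,DE,HKT}, and the reachable space was identified with the Bergman space of $\Omega_1$ in \cite{HO}. The cost of reaching a state in small time is studied in \cite{Glass}. Small holomorphic potentials are treated in \cite{ELT}, and analytic nonlinearities in \cite{LR}.

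\paragraph{The case $d\geq2$.}
For $q=0$ and $W=0$, Strohmaier and Waters \cite{SW} proved that the reachable states are holomorphic in $\Omega_1$, and that the functions holomorphic near $\overline\Omega_1$ are reachable. Lower order terms were added in \cite{ETS}, which contains the only earlier proof of the general results that we know of. The present proof differs from it in three ways.

\begin{itemize}
\item The core of \cite{ETS} is a bound for the heat flow on $\Omega_\beta$, $\beta>1$. It is proved there by slicing $\R^d$ into lines and distinguishing four regimes for the transverse variable, with two families of contours and separate computations for the derivatives. Here it follows from one change of variables, Lemma \ref{Lem-Polar}.

\item Only this bound is used. The strong continuity and the analyticity of the semigroup, which \cite{ETS} also establishes, play no role.

\item In \cite{ETS}, null-controllability is derived from the global Carleman estimate of \cite{BEG}, then transferred to uniformly continuous functions on $\R^d$, and then to spaces of holomorphic functions. Here one statement in real variables, Theorem \ref{Thm-Control}, serves for both inclusions and for both equations. We prove it in full.
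\end{itemize}

\subsection{Strategy of the proof and origin of the ideas}

To reach $y_1$, it is enough to find one trajectory that ends at $y_1$, since any two trajectories can be joined. We must therefore solve the equation backward in time. The substitution $x=\ii z$ turns this into a forward problem on $\alpha^{-1}\Omega_{1/\alpha}$. This Wick rotation, followed by null-controllability in real variables, is the scheme of \cite{SW}. From \cite{ETS} we take the idea of treating lower order terms by Duhamel's formula in a space of functions on $\R^d\cup\Omega_\beta$, the form of the estimate required, and the cut-off argument for the second inclusion in \eqref{Inclusions}.

Section \ref{Sec-Heat} proves that estimate. To evaluate the heat flow at a complex point $z$, we replace the real ball by the cone joining $z$ to the real sphere. On this cone the complex Gaussian is dominated by a real one. For $d=1$ the cone is the contour used in \cite[Section 2.1]{ETS}. Continuing a volume potential by means of a cone with complex vertex is a classical device in the analyticity theory of elliptic equations, associated with E.~E.~Levi and Hopf; see \cite{Hopf,Morrey}. Our observation is that it gives the required heat estimate directly, for every $\beta>1$ and every $d$.

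Section \ref{Sec-LOT} adds the lower order terms. Section \ref{Sec-Control} shows how to join trajectories by the Carleman and duality method of \cite{FI}. Since the whole boundary is controlled, a quadratic weight suffices and there are no boundary terms. The Carleman parameter is used to produce a contraction, as in \cite{HLP} and \cite[Section 4.2]{ETS}. Section \ref{Sec-Reach} proves the two theorems. Apart from textbook analysis and the basic $L^2$ theory of the heat equation, no outside result is used.

\section{The heat flow in a space of holomorphic functions}\label{Sec-Heat}

In this section we bound the heat flow on the domain
$$
D:=\{a+\ii b\mid|a|+\beta|b|<r\},\qquad\text{where }\beta>1,\ r\geq0.
$$
For $r>0$ we have $D=r\Omega_\beta$ and $D\cap\R^d=B_r$. We allow $r=0$, that is $D=\emptyset$, so as to cover the purely real setting as well.

\begin{definition}
$X$ is the Banach space of bounded Borel functions on $\R^d\cup D$ that are holomorphic in $D$, with the supremum norm.
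\end{definition}

For $f\in X$ and $t>0$, consider the entire functions
$$
G_t(z):=(4\pi t)^{-d/2}e^{-z\cdot z/(4t)},\qquad\T_tf(z):=\int_{\R^d}G_t(z-x)f(x)\dd x.
$$

\begin{theorem}\label{Thm-Heat}
There is $C=C(d,\beta)$ such that, for all $t>0$ and $f\in X$,
$$
\|\T_tf\|_X+\sqrt t\,\|\nabla\T_tf\|_X\leq C\|f\|_X.
$$
\end{theorem}

The proof rests on the following identity, in which $\mathrm d\omega$ is the surface measure on $\Sph$ (the counting measure if $d=1$).

\begin{lemma}[Polar coordinates with a complex pole]\label{Lem-Polar}
For $F\in H^\infty(\Omega_\beta)$ and $z\in\Omega_\beta$,
\begin{equation}\label{Polar}
\int_{B_1}F(x)\dd x=\int_{\Sph}\int_0^1F\big(z+s(\omega-z)\big)\,(1-z\cdot\omega)\,s^{d-1}\dd s\dd\omega.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in B_1$, this is the change of variables $x=z+s(\omega-z)$, whose Jacobian is $s^{d-1}(\omega-z)\cdot\omega$. For $z\in\Omega_\beta$ and $0\leq s<1$, the point $z+s(\omega-z)$ lies in $\Omega_\beta$ by convexity. The right-hand side is therefore holomorphic in $z\in\Omega_\beta$. Being constant on $B_1$, it is constant.
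\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Heat}]
Let $k$ be one of the kernels $G_t$ and $\sqrt t\,\partial_jG_t$. On the cone $\Gamma:=\{\zeta\in\C^d\mid\beta|\Im\zeta|\leq|\Re\zeta|\}$ we have $\Re(\zeta\cdot\zeta)\geq(1-\beta^{-2})|\Re\zeta|^2$ and $|\zeta|\leq2|\Re\zeta|$. Hence, with $c:=2/(1-\beta^{-2})$,
\begin{equation}\label{Gaussian}
|k(\zeta)|\leq C\,G_{ct}(\Re\zeta)\qquad\text{for }\zeta\in\Gamma.
\end{equation}
As $G_{ct}$ has integral one, this bounds $\int k(z-x)f(x)\dd x$ by $C\|f\|_X$ for real $z$.

Now let $z=a+\ii b\in D$. By scaling we may take $r=1$. For real $x$ with $|x|\geq1$ we have $\beta|b|<1-|a|\leq|a-x|$, so that $z-x\in\Gamma$. By \eqref{Gaussian}, the integral over $\{|x|\geq1\}$ is again bounded by $C\|f\|_X$.

For the integral over $B_1$, we use \eqref{Polar} with the pole $z$, and then backward with the pole $a$. We have just seen that $s(z-\omega)\in\Gamma$. Also $|b|\leq1-|a|\leq1-a\cdot\omega$, whence $|1-z\cdot\omega|\leq2(1-a\cdot\omega)$. Thus
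\begin{align*}
\Big|\int_{B_1}k(z-x)f(x)\dd x\Big|
&\leq\|f\|_X\int_{\Sph}\int_0^1|k(s(z-\omega))|\,|1-z\cdot\omega|\,s^{d-1}\dd s\dd\omega\\
&\leq2C\|f\|_X\int_{\Sph}\int_0^1G_{ct}(s(a-\omega))\,(1-a\cdot\omega)\,s^{d-1}\dd s\dd\omega\\
&=2C\|f\|_X\int_{B_1}G_{ct}(a-x)\dd x\ \leq\ 2C\|f\|_X.\qedhere
\end{align*}
\end{proof}

\section{Well-posedness with lower order terms}\label{Sec-LOT}

We now perturb Theorem \ref{Thm-Heat} by Duhamel's formula. For $\sigma\in\{0,1/2\}$, let $\cX_\sigma$ be the Banach space of Borel functions $f$ on $(0,T]\times(\R^d\cup D)$ such that $f(t)\in X$ for every $t$ and
$$
\|f\|_\sigma:=\sup_{0<t\leq T}t^\sigma\|f(t)\|_X<\infty.
$$
Given $w_0\in X$ and $f\in\cX_{1/2}$, we set
\begin{equation}\label{Duhamel}
w(t):=\T_tw_0+\cK f(t),\qquad\cK f(t,z):=\int_0^t\big(\T_{t-s}f(s)\big)(z)\dd s.
\end{equation}
Theorem \ref{Thm-Heat} gives, for all $\mu>0$ and with $C=C(d,\beta,T)$,
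\begin{align}
\|w\|_0+\|Jw\|_{1/2}&\leq C\big(\|w_0\|_X+\|f\|_{1/2}\big),\label{Est-w}\\
\|e^{-\mu t}J\cK f\|_\sigma&\leq C\mu^{-1/4}\|e^{-\mu t}f\|_\sigma.\label{Est-K}
\end{align}
For \eqref{Est-K}, use $e^{-\mu(t-s)}\leq(\mu(t-s))^{-1/4}$ and $t^\sigma\int_0^t(t-s)^{-3/4}s^{-\sigma}\dd s\leq Ct^{1/4}$.

The function $w$ solves $\partial_tw-\Delta w=f$, $w(0)=w_0$, on $\R^d$ in the sense of distributions. It does so in $D$ as well:
\begin{equation}\label{Eq-in-D}
w(t,z)=w_0(z)+\int_0^t(\Delta w+f)(s,z)\dd s\qquad\text{for }t\in(0,T],\ z\in D,
\end{equation}
where $\Delta=\sum_j\partial_{z_j}^2$. Indeed, by Cauchy's estimates $\Delta w(s)$ is locally bounded in $D$, uniformly in $s$. Both sides of \eqref{Eq-in-D} are thus holomorphic in $D$, and they agree on $B_r$.

\begin{proposition}\label{Prop-Linear}
Let $V\in(\cX_0)^{1+d}$. For $w_0\in X$ and $h\in\cX_0$, there is a unique $f\in\cX_{1/2}$ such that the function $w$ in \eqref{Duhamel} satisfies $f=V\cdot Jw+h$. Moreover, with $C$ independent of $w_0$ and $h$,
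$$
\|w\|_0+\|Jw\|_{1/2}\leq C\big(\|w_0\|_X+\|h\|_0\big).
$$
\end{proposition}

\begin{proof}
By \eqref{Est-K}, for large $\mu$ the map $f\mapsto V\cdot J(\T_tw_0+\cK f)+h$ is a $\frac12$-contraction of $\cX_{1/2}$ for the norm $\|e^{-\mu t}f\|_{1/2}$. Its fixed point satisfies $\|f\|_{1/2}\leq C(\|w_0\|_X+\|h\|_0)$, and we apply \eqref{Est-w}.
\end{proof}

The next statement is needed only for Theorem \ref{Thm-Semilinear}.

\begin{proposition}\label{Prop-Semilinear}
Let $N(t,z,\xi)$ be a Borel function on $(0,T]\times(\R^d\cup D)\times\C^{1+d}$ that is $L$-Lipschitz in $\xi$, vanishes for $\xi=0$, and is holomorphic in $(z,\xi)\in D\times\{|\xi|<\varepsilon\}$. There are $\delta,C>0$ with the following property. If $w_0\in X$ is Lipschitz on $\R^d$ and $\|Jw_0\|_X\leq\delta$, there is $f\in\cX_0$ such that the function $w$ in \eqref{Duhamel} satisfies $f=N(t,z,Jw)$ and
$$
\|Jw\|_0\leq C\|Jw_0\|_X,\qquad\|w\|_0+\|Jw\|_{1/2}\leq C\|w_0\|_X.
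$$
\end{proposition}

\begin{proof}
Since $J\T_tw_0=\T_tJw_0$, we have $A:=\|J\T_tw_0\|_0\leq C\|Jw_0\|_X$. Fix $\mu$ so that the factor in \eqref{Est-K} is at most $1/(2L)$. For $f$ in the ball $\{\|e^{-\mu t}f\|_0\leq2LA\}$ of $\cX_0$, we get $\|e^{-\mu t}Jw\|_0\leq2A$, and so $|Jw|<\varepsilon$ if $\delta$ is small. Hence $f\mapsto N(t,z,Jw)$ is a $\frac12$-contraction of this ball into itself. This gives $f$ and the first estimate. Next, $|f|\leq L|Jw|$ and \eqref{Est-K} yield
$$
\|e^{-\mu t}f\|_{1/2}\leq2L\|J\T_tw_0\|_{1/2}\leq C\|w_0\|_X,
$$
and the second estimate follows from \eqref{Est-w}.
\end{proof}

\section{Null-controllability in real variables}\label{Sec-Control}

This section proves the form of null-controllability that we use to join trajectories. No analyticity is involved. Put $I:=(T/4,3T/4)$.

\begin{theorem}\label{Thm-Control}
Let $F(t,x,\xi)$ be a Borel function on $Q\times\C^{1+d}$ that is $L$-Lipschitz in $\xi$ and vanishes for $\xi=0$. Let $h\in L^2(Q)$ vanish for $t\notin[T/3,2T/3]$. Then there is $v\in\mathcal E_T$, vanishing for $t\notin I$, such that
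$$
\partial_tv-\Delta v+F(t,x,Jv)=h\quad\text{in }Q.
$$
If $h$ is bounded, then $\|Jv\|_{L^\infty(Q)}\leq C\|h\|_{L^\infty(Q)}$ with $C=C(d,T,L)$.
\end{theorem}

\subsection{Preliminaries: an interior bound}

The first lemma is the classical parabolic bootstrap, which also appears in \cite[Section 4]{ETS}.

\begin{lemma}\label{Lem-Interior}
Let $0<R'<R$. Suppose that $v\in L^2(0,T;H^1(B_R))$ vanishes near $t=0$ and that $|\partial_tv-\Delta v|\leq L|Jv|+M$ for constants $L$ and $M$. Then, with $C=C(d,T,L,R,R')$,
$$
\|Jv\|_{L^\infty((0,T)\times B_{R'})}\leq C\big(\|Jv\|_{L^2((0,T)\times B_R)}+M\big).
$$
\end{lemma}

\begin{proof}
Take radii $R=R_0>\dots>R_{d+2}=R'$ and exponents $1/p_j=1/2-j/(2d+4)$, so that $p_0=2$ and $p_{d+2}=\infty$. Let $\chi\in\mathcal C_c^\infty(B_{R_j})$ equal $1$ on $B_{R_{j+1}}$. Then $\chi v$ is the space-time convolution of the heat kernel with $(\partial_t-\Delta)(\chi v)$, a function bounded by $C(|Jv|+M)\mathbf 1_{B_{R_j}}$. By scaling, $JG\in L^m((0,T)\times\R^d)$ for $1\leq m<\frac{d+2}{d+1}$. Young's inequality with $m=\frac{2d+4}{2d+3}$ gives
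$$
\|Jv\|_{L^{p_{j+1}}((0,T)\times B_{R_{j+1}})}\leq C\big(\|Jv\|_{L^{p_j}((0,T)\times B_{R_j})}+M\big),
$$
and we apply this for $j=0,\dots,d+1$.
\end{proof}

\subsection{Preliminaries: a weighted right inverse of the heat operator}

Fix $x_0\in\R^d$ with $|x_0|=4$. On $I\times B_3$, define
$$
\tau(t):=\frac{\lambda}{(t-T/4)(3T/4-t)},\qquad\psi(x):=25-\frac{|x-x_0|^2}{2},\qquad\Phi:=\tau\psi,\qquad\rho:=\frac{e^\Phi}{\tau}.
$$
There we have $|x-x_0|\geq1$, $\frac12\leq\psi\leq25$ and $\rho\geq1$. Also $\tau\geq16\lambda/T^2$, $|\tau'|\leq C\tau^2/\lambda$ and $|\tau''|\leq C\tau^3/\lambda^2$. We always take $\lambda$ so large that
\begin{equation}\label{tau}
\tau\geq1,\qquad2|\tau'|\leq\tau^2,\qquad25|\tau''|\leq\tau^3.
\end{equation}
Let $\mathcal H$ be the Hilbert space of functions $f$ on $I\times\Omega$ with $\|f\|_{\mathcal H}:=\|\rho f\|_{L^2(I\times\Omega)}<\infty$. We extend them by zero.

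\begin{lemma}\label{Lem-Inverse}
There is a linear map $E:\mathcal H\to L^2(\R\times B_3)$ such that $v=Ef$ vanishes for $t\notin I$, solves $\partial_tv-\Delta v=f$ in $\R\times B_3$, restricts to an element of $\mathcal E_T$, and satisfies
$$
\|\rho Jv\|_{L^2(I\times B_2)}\leq C\lambda^{-1/2}\|f\|_{\mathcal H},\qquad C=C(d,T).
$$
\end{lemma}

\begin{proof}
Unlabelled norms and scalar products are those of $L^2(I\times B_3)$.
\smallskip

\noindent\textbf{Carleman estimate.} Let $\varphi\in\mathcal C_c^\infty(\R\times B_3)$. The function $p:=e^{-\Phi}\varphi$ vanishes to infinite order at both ends of $I$, and $e^{-\Phi}(\partial_t+\Delta)\varphi=\mathsf Sp+\mathsf Ap$, where
$$
\mathsf S:=\Delta+\tau^2|x-x_0|^2+\tau'\psi,\qquad\mathsf A:=\partial_t-2\tau(x-x_0)\cdot\nabla-\tau d.
$$
The operator $\mathsf S$ is symmetric, $\mathsf A$ is skew-symmetric, and
$$
[\mathsf S,\mathsf A]=-4\tau\Delta+4\tau(\tau^2-\tau')|x-x_0|^2-\tau''\psi.
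$$
By \eqref{tau}, $\|\mathsf Sp+\mathsf Ap\|^2\geq\langle[\mathsf S,\mathsf A]p,p\rangle\geq\|\tau^{3/2}p\|^2$. In other words,
\begin{equation}\label{Carleman}
\|\tau^{3/2}e^{-\Phi}\varphi\|\leq\|e^{-\Phi}(\partial_t+\Delta)\varphi\|.
\end{equation}

\noindent\textbf{Duality.} Set $M:=\|\tau^{-3/2}e^\Phi f\|$, so that $M\leq C\lambda^{-1/2}\|f\|_{\mathcal H}$. By \eqref{Carleman}, $|\langle f,\varphi\rangle|\leq M\|e^{-\Phi}(\partial_t+\Delta)\varphi\|$. The Riesz theorem gives a unique $w$ in the closure of the space of functions $e^{-\Phi}(\partial_t+\Delta)\varphi$ such that
$$
\langle w,e^{-\Phi}(\partial_t+\Delta)\varphi\rangle=-\langle f,\varphi\rangle\qquad\text{for all }\varphi\in\mathcal C_c^\infty(\R\times B_3).
$$
It depends linearly on $f$, and $\|w\|\leq M$. Let $v=Ef:=e^{-\Phi}w$, extended by zero for $t\notin I$. Then $\partial_tv-\Delta v=f$ in $\R\times B_3$ and $\|\rho v\|\leq\|e^\Phi v\|\leq M$. By interior $L^2$ regularity, $\partial_tv$, $\nabla v$ and $\nabla^2v$ lie in $L^2_{loc}(\R\times B_3)$. In particular $v|_Q\in\mathcal E_T$.
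\smallskip

\noindent\textbf{Gradient.} Take cut-off functions with values in $[0,1]$: $\chi\in\mathcal C_c^\infty(B_3)$ equal to $1$ on $B_2$, and $\theta\in\mathcal C_c^\infty(\R)$ equal to $1$ near $0$. The function $m_n:=\chi(x)\theta(\tau/n)\rho^2$ has compact support in $I\times B_3$. By \eqref{tau}, $|(\partial_t+\Delta)m_n|\leq C\tau^2\rho^2=Ce^{2\Phi}$, uniformly in $n$ and $\lambda$. Testing the identity $(\partial_t-\Delta)|v|^2=2\Re(f\bar v)-2|\nabla v|^2$ against $m_n$, we get
$$
2\iint m_n|\nabla v|^2=2\Re\iint m_nf\bar v+\iint|v|^2(\partial_t+\Delta)m_n\leq2\|\tau^{-2}e^\Phi f\|\,\|e^\Phi v\|+C\|e^\Phi v\|^2\leq CM^2.
$$
We let $n\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Control}}

By Lemma \ref{Lem-Inverse}, we can fix $\lambda=\lambda(d,T,L)$ so that $f\mapsto h-F(t,x,JEf)$ is a $\frac12$-contraction of $\mathcal H$. Here $h\in\mathcal H$ because $\rho$ is bounded for $t\in[T/3,2T/3]$. The fixed point satisfies $\|f\|_{\mathcal H}\leq2\|h\|_{\mathcal H}\leq C\|h\|_{L^2(Q)}$. The function $v:=Ef$ solves the required equation for $t\in I$, and also for $t\notin I$, where $f$, $v$ and $h$ vanish.

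If $h$ is bounded, then on $(0,T)\times B_2$ we have $|\partial_tv-\Delta v|\leq L|Jv|+\|h\|_{L^\infty(Q)}$ and $\|Jv\|_{L^2}\leq C\|h\|_{L^\infty(Q)}$. Lemma \ref{Lem-Interior} gives the last assertion. \qed

\section{The reachable sets}\label{Sec-Reach}

We can now prove the main results. Fix a smooth function $\eta:[0,T]\to[0,1]$ with $\eta=0$ on $[0,T/3]$ and $\eta=1$ on $[2T/3,T]$.

\subsection{Reachable states are holomorphic}\label{Subsec-Holomorphic}

\begin{lemma}\label{Lem-Holomorphic}
Under the assumptions of Theorem \ref{Thm-Linear}, every solution of \eqref{Linear} satisfies $y(T)\in\Hol(\Omega_1)$.
\end{lemma}

\begin{proof}
Theorem \ref{Thm-Control}, with $F=(q,W)\cdot\xi$, gives $v$ with $Pv=-\eta'y$. Replacing $y$ by $\eta y+v$ preserves both $y(T)$ and the equation $Py=0$, so we may assume that $y$ vanishes near $t=0$. Since $W$ is locally Lipschitz in $x$, uniformly in $t$, we have $(\partial_t-\Delta)(\chi y)\in L^2(0,T;H^{-1}(\R^d))$ for every $\chi\in\mathcal C_c^\infty(\Omega)$. Hence $\chi y\in L^2(0,T;H^1(\R^d))$. By Lemma \ref{Lem-Interior}, $Jy$ is then bounded on $(0,T)\times B_R$ for every $R<1$.

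Fix $r\in(0,1)$ and $\beta=1/r$, so that $D=r\Omega_{1/r}\subset\Omega_{\alpha_0}$. Take $\chi\in\mathcal C_c^\infty(\Omega)$ equal to $1$ on $B_r$. The function $f_0:=(\partial_t-\Delta)(\chi y)$ is bounded, and $\chi y(t)=\cK f_0(t)$ on $\R^d$ for all $t\in(0,T]$. Define $V\in(\cX_0)^{1+d}$ and $h\in\cX_0$ by
$$
V=-(q,W),\quad h=0\quad\text{on }D,\qquad\qquad V=0,\quad h=f_0\quad\text{on }\R^d\setminus B_r.
$$
After a change of $f_0$ on a null set, the equation $Py=0$ gives $f_0=V\cdot J\cK f_0+h$ on $(0,T]\times\R^d$.

Proposition \ref{Prop-Linear} provides a solution $f$ of the same equation on $(0,T]\times(\R^d\cup D)$. By the uniqueness in that proposition, used with $D=\emptyset$, we have $f=f_0$ on $(0,T]\times\R^d$. Thus $\cK f(T)$ extends $y(T)|_{B_r}$ holomorphically to $r\Omega_{1/r}$. These sets increase to $\Omega_1$ as $r\to1$, and the extensions agree by the identity theorem.
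\end{proof}

\subsection{Proof of Theorem \ref{Thm-Linear}}\label{Subsec-Linear}

By Lemma \ref{Lem-Holomorphic}, only the first inclusion and \eqref{Cost} remain. Let $y_1\in H^\infty(\Omega_\alpha)$. Since $\Omega_\alpha$ shrinks as $\alpha$ grows, we may assume that $\alpha_0\leq\alpha<1$.
\smallskip

\noindent\textbf{A trajectory ending at $y_1$.} Take $r=\beta=1/\alpha$, so that $D=\{z\mid\ii z\in\Omega_\alpha\}$. For $z\in D$, set
$$
w_0(z):=y_1(\ii z),\qquad V(t,z):=(q,-\ii W)(T-t,\ii z),
$$
and extend both by zero to $\R^d\setminus B_r$. Let $w$ be given by Proposition \ref{Prop-Linear} with $h=0$, and put
\begin{equation}\label{Wick}
Y_1(t,x):=w(T-t,-\ii x),\qquad(t,x)\in Q.
\end{equation}
At corresponding points, $\nabla Y_1=-\ii\nabla w$ and $\Delta Y_1=-\Delta w$. So \eqref{Eq-in-D} becomes
$$
Y_1(t,x)=y_1(x)+\int_t^T(-\Delta Y_1+qY_1+W\cdot\nabla Y_1)(s,x)\dd s,
$$
while Proposition \ref{Prop-Linear} gives
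\begin{equation}\label{Est-Y1}
|Y_1|+\sqrt{T-t}\,|JY_1|\leq C_\alpha\|y_1\|_{L^\infty(\Omega_\alpha)}\quad\text{in }Q.
\end{equation}
Hence $PY_1=0$ and, by dominated convergence, $Y_1\in\mathcal C([0,T];L^2(\Omega))$ with $Y_1(T)=y_1$.
\smallskip

\noindent\textbf{Joining it to $y_0$.} Let $Y_0\in\mathcal E_T$ solve \eqref{Linear} with $u=0$. Theorem \ref{Thm-Control} gives $v$ with $Pv=\eta'(Y_0-Y_1)$. Then
$$
y:=(1-\eta)Y_0+\eta Y_1+v
$$
satisfies $Py=0$, $y(0)=y_0$ and $y(T)=y_1$. Its boundary trace $u$ lies in $L^2((0,T)\times\partial\Omega)$, because $v\in\mathcal E_T$ and the trace of $Y_1$ is bounded by \eqref{Est-Y1}. For every $T'<T$ we have $y\in\mathcal E_{T'}$. By Remark \ref{Rk-Solutions}, $y$ is therefore the solution of \eqref{Linear} on $[0,T)$, and on $[0,T]$ by continuity. Thus $y_1\in\mathscr R_{lin}(y_0,T)$.

If $y_0=0$, then $Y_0=0$ and Theorem \ref{Thm-Control} gives $\|v\|_{L^\infty(Q)}\leq C\|Y_1\|_{L^\infty(Q)}$. With \eqref{Est-Y1}, this proves \eqref{Cost}. \qed

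\subsection{Proof of Theorem \ref{Thm-Semilinear}}

Again we may assume that $\alpha\geq\alpha_0$. Constants written $C$ do not depend on $\alpha$. By Cauchy's estimates, $g$ is $L$-Lipschitz in $\xi$ on $\{|\xi|\leq\varepsilon\}$ for some $L$. We compose $g$ with the projection of $\C^{1+d}$ onto this ball, which makes it $L$-Lipschitz everywhere. The change is harmless provided the final solution satisfies $|Jy|\leq\varepsilon$. We write $g(\xi)$ for $g(t,x,\xi)$.
\smallskip

\noindent\textbf{Two trajectories.} Extend $y_0$ by $y_0(x/|x|)$ for $|x|>1$. For small $\delta_0$, Proposition \ref{Prop-Semilinear} with $D=\emptyset$ and $N=-\mathbf 1_\Omega g$ gives a solution $Y_0\in\mathcal E_T$ of $\partial_tY-\Delta Y+g(JY)=0$ in $Q$ with
$$
Y_0(0)=y_0,\qquad\|JY_0\|_{L^\infty(Q)}\leq C\|y_0\|_{W^{1,\infty}(\Omega)}.
$$
Next take $r=\beta=1/\alpha$. The function $w_0(z):=y_1(\ii z)$ is Lipschitz on $\overline D$, and we extend it by $w_0(rx/|x|)$ for real $x$ with $|x|>r$. Writing $\xi=(\xi_0,\xi')\in\C\times\C^d$, set
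$$
N(t,z,\xi):=g(T-t,\ii z,\xi_0,-\ii\xi')\quad\text{on }D,\qquad N:=0\quad\text{on }\R^d\setminus B_r.
$$
For small $\delta_\alpha$, Proposition \ref{Prop-Semilinear} gives $w$, and we define $Y_1$ by \eqref{Wick}. As in Section \ref{Subsec-Linear}, \eqref{Eq-in-D} shows that $Y_1$ solves the same equation as $Y_0$. It lies in $\mathcal E_T$ and satisfies \eqref{Est-Y1}, together with
$$
Y_1(T)=y_1,\qquad\|JY_1\|_{L^\infty(Q)}\leq C_\alpha\delta_\alpha.
$$

\noindent\textbf{Joining them.} Put $Z:=(1-\eta)Y_0+\eta Y_1$ and
$$
h:=-\big(\partial_tZ-\Delta Z+g(JZ)\big)=\eta'(Y_0-Y_1)+(1-\eta)g(JY_0)+\eta g(JY_1)-g(JZ).
$$
Then $h$ vanishes for $t\notin[T/3,2T/3]$, and $|h|\leq C(|JY_0|+|JY_1|)$. Let $v$ be given by Theorem \ref{Thm-Control} with $F(\xi):=g(JZ+\xi)-g(JZ)$. The function $y:=Z+v\in\mathcal E_T$ solves $\partial_ty-\Delta y+g(Jy)=0$, with $y(0)=y_0$ and $y(T)=y_1$. Using \eqref{Est-Y1} for $t\leq2T/3$, we find
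$$
\|Jv\|_{L^\infty(Q)}\leq C\|h\|_{L^\infty(Q)}\leq C\|y_0\|_{W^{1,\infty}(\Omega)}+C_\alpha\|y_1\|_{L^\infty(\Omega_\alpha)}.
$$
Together with the bound on $Y_0$ and \eqref{Est-Y1}, this gives \eqref{Cost-Semilinear} for the boundary trace $u$ of $y$. It also gives $|Jy|\leq C\delta_0+C_\alpha\delta_\alpha$. We finally decrease $\delta_0$, independently of $\alpha$, and then $\delta_\alpha$, so that each of these two terms is at most $\varepsilon/2$. \qed

\end{document}
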